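\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dimh}{\dim_{\mathrm{H}}}
\newcommand{\dimf}{\dim_{\mathrm{F}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\e}{e}

\begin{document}
\title{Sharp bounds for the Fourier dimension of diffeomorphic images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Borel set $F \subset \R^d$ and every $r \geq 1$ there is a
$C^r$-diffeomorphism that maps $F$ to a set of Fourier dimension at least
$\min(1, 2/r) \dimh F$. The factor $\min(1, 2/r)$ is optimal for all $r$ and
$d$, and replaces the factor $1/r$ obtained by Ekstr\"om for $d = 1$. For each
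$s \in (0, d)$, all Borel sets of dimension $s$ are $C^r$-equivalent to Salem
sets if and only if $r \leq 2$. Every Borel set of positive Hausdorff dimension
is real-analytically equivalent to a set of positive Fourier dimension, but no
bound that is linear in the Hausdorff dimension holds for
$C^\infty$-diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}
A Borel set $F \subset \R^d$ has large \emph{Fourier dimension} if it carries a
measure whose Fourier transform decays quickly. More precisely, $\dimf F$ is the
supremum of those $\sigma \in [0, d]$ for which some probability measure $\mu$
with $\mu(F) = 1$ satisfies $\widehat\mu(\xi) = O(|\xi|^{-\sigma/2})$. This
number never exceeds the Hausdorff dimension $\dimh F$
(see \cite[Chapter~12]{mattila}), and the sets for which the two agree are the
\emph{Salem sets}. A diffeomorphism preserves the Hausdorff dimension, but it can
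destroy the flatness or arithmetic structure that keeps the Fourier dimension
small. How much can always be gained in this way is measured by
$$
\Phi_d(s, r) = \inf_F \sup_f \dimf f(F),
$$
where $F$ runs through the Borel subsets of $\R^d$ of Hausdorff dimension $s$
and $f$ through the $C^r$-diffeomorphisms of $\R^d$. Ekstr\"om \cite{ekstrom}
proved that $\Phi_1(s, r) \geq s/r$. He asked whether there is a set for which
this cannot be improved, and what happens for $C^\infty$-diffeomorphisms.

It is shown here that
$$
\Phi_d(s, r) \geq \min(1, 2/r)\, s
$$
in every dimension $d$. Hence the first question has a negative answer whenever
$r > 1$ and $s > 0$, and every Borel set is $C^2$-equivalent to a Salem set.
The new bound is sharp in two senses. For every finite $r$ it is an equality
when $s$ is small, and for every $s \in (0, d)$ the statement about Salem sets
fails as soon as $r > 2$. For $d = 1$ and $r \leq 3$ the values of $s$ that give
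equality are found exactly. Concerning the second question, it is shown that
$s^2/(5d) \leq \Phi_d(s, \infty) \leq 2 s^{3/2}$ for $0 < s < 1$.

These results do not determine $\Phi_d(s, r)$ for all $s$ and $r$. In particular
they leave open the order of magnitude of $\Phi_d(s, \infty)$ as $s \to 0$, and
whether $\Phi_d(d, r) = d$ for $r > 2$.

\subsection{Related work}
Random constructions of Salem sets, and the use of high moments of the Fourier
transform to analyse them, go back to Salem \cite{salem} and Kahane
\cite{kahane}. Kahane's sets are images under fractional Brownian motion, which
is far from differentiable. Bluhm \cite{bluhm} used random perturbations of
self-similar measures. The closest earlier work is \cite{ekstrom}, where the
given set is intersected with a translate of a fat Cantor set whose gaps are
then enlarged at random. The fat Cantor set is used in the same way below. The
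derivative of Ekstr\"om's map equals $1$ on the Cantor set, and the factor $2$
is gained here by making the derivative random as well.

That a varying derivative can turn decay on average into pointwise decay was
observed by Kaufman \cite{kaufman} for Bernoulli convolutions. The idea has been
developed for other self-similar measures by Mosquera and Shmerkin \cite{MS},
Baker and Banaji \cite{BB} and Banaji and Yu \cite{BY}, among others. These
works already show that $C^\infty$-diffeomorphisms of $\R$ can change the
Fourier dimension. They treat a given nonlinear map and rely on self-similarity,
whereas here the set is arbitrary and the map is chosen.

Denson \cite{denson} determined the dimensions and codimensions in which smooth
Salem submanifolds exist, which gives upper bounds for $\Phi_d(s, \infty)$ for
certain integers $s$. For instance, a smooth curve in $\R^3$ has Fourier
dimension at most $2/3$. In contrast, Theorem~\ref{mainthm} applied to a linear
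subspace gives Salem submanifolds of class $C^2$ in every dimension and
codimension. (It also shows that the bound $2/3$ does not persist for
$C^{2+\alpha}$-curves with $\alpha < 1$, contrary to a remark in
\cite[Section~2]{denson}.) As in \cite{denson}, the upper bounds below come from
covering a set by few pieces on each of which some plane wave is nearly
constant.

The result on real-analytic maps uses a form of the broad--narrow argument of
Bourgain and Guth \cite{BG}. The only deep result that is quoted is an estimate
of Orponen, Puliatti and Py\"or\"al\"a \cite{OPP} for measures on the parabola,
which rests on the Furstenberg set theorem of Ren and Wang \cite{RW}. It is
needed for Theorem~\ref{strictthm} alone.

\subsection{Definitions and notation}
Write $\e(y) = e^{2\pi i y}$ and
$\widehat\mu(\xi) = \int \e(-\xi \cdot x) \dd\mu(x)$. The relation
$a \lesssim b$ means that $|a| \leq Cb$, where $C$ may depend on the sets,
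measures, maps and exponents that have been fixed, but not on frequencies,
scales, cubes or random parameters. If $a \lesssim b \lesssim a$ then
$a \asymp b$. For a non-zero finite measure, $\dimf \mu$ is the supremum of the
$\sigma \in [0, d]$ with $\widehat\mu(\xi) \lesssim |\xi|^{-\sigma/2}$. The image
of $\mu$ under $f$ is written $f\mu$.

A map is $C^r$ if it has continuous derivatives up to order $\lfloor r \rfloor$
and, when $r$ is not an integer, those of the highest order are locally H\"older
continuous with exponent $r - \lfloor r \rfloor$. The family of half-open dyadic
cubes of side $2^{-n}$ is denoted by $\cQ_n$, and $x_Q$ is the corner of $Q$
with the smallest coordinates.

For $0 < s \leq d$, an \emph{$s$-measure} is a non-zero finite Borel measure on
$\R^d$ such that $\mu(B(x, \rho)) \lesssim \rho^s$ for all balls. Summing over
dyadic annuli shows that then
\begin{equation} \label{frosteq}
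\int (1 + L|x - y|)^{-d-1} \dd\mu(y) \lesssim L^{-s}
\qquad \text{for } x \in \R^d, \ L > 0.
\end{equation}
Three standard facts from \cite[Chapter~8]{mattila} will be used. A Borel set of
dimension greater than $s$ carries an $s$-measure (Frostman's lemma), a compact
set of dimension at least $s$ has a compact subset of dimension exactly $s$, and
$\dimh (A \times B) \geq \dimh A + \dimh B$ for non-empty compact sets.

\section{Main results and constructions}

\begin{theorem} \label{mainthm}
For every Borel set $F \subset \R^d$ and every $r \in [1, \infty)$ there is a
$C^r$-diffeomorphism $f$ of $\R^d$ with
$$
\dimf f(F) \geq \min\left(1, \frac2r\right) \dimh F.
$$
\end{theorem}

\begin{theorem} \label{upperthm}
Let $2 < r < \infty$ and $0 < s < d$. In each of the following cases there is a
compact set $F \subset \R^d$ with $\dimh F = s$ such that the stated bound holds
for all $C^r$-diffeomorphisms $f$ of $\R^d$.
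\begin{enumerate}[\upshape (i)]
\item If $s \leq \dfrac{1}{(\lceil r \rceil - 2)(r - 1)}$, the bound is
$\dimf f(F) \leq \dfrac{2s}{r}$.
\item If $r \leq \min\left(3, \dfrac{4d}{d + s}\right)$, the bound is
$\dimf f(F) \leq \left(1 - \dfrac{r - 2}{rd}\right) s$.
\end{enumerate}
\end{theorem}

The next two theorems show that some restriction on $s$ is needed in (i).

\begin{theorem} \label{strictthm}
If $2 < r < \infty$, $0 < s \leq 1$ and $\min(3s, 1 + s) > r/(r - 1)$, then
$\Phi_1(s, r) > 2s/r$.
\end{theorem}

\begin{theorem} \label{analyticthm}
For every Borel set $F \subset \R^d$ there is a real-analytic diffeomorphism $f$
of $\R^d$ with $\dimf f(F) \geq (\dimh F)^2/(5d)$.
\end{theorem}

The rest of this section describes the maps used for Theorem~\ref{mainthm} and
the sets used for Theorem~\ref{upperthm}, and collects the consequences. The
four theorems are proved in Sections~\ref{mainsec}--\ref{analyticsec}.

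\subsection{The random map $f_\omega$} \label{mapsec}
Fix $r \geq 2$ and put $\kappa_n = (4d)^{-1}(n + 1)^{-2}$ for $n \geq 0$. For
$Q \in \cQ_n$ let $Q^*$ be the closed cube with the same centre as $Q$ and side
$(1 - \kappa_n)2^{-n}$. The set
$$
E = \bigcap_{n \geq 0} \bigcup_{Q \in \cQ_n} Q^*
$$
is $\Z^d$-periodic, and $E \cap [0, 1)^d$ has Lebesgue measure at least
$1 - d\sum_n \kappa_n > 1/2$. Choose smooth functions $\varphi_Q$, supported in
the interior of $Q$ and equal to $1$ on $Q^*$, with
$\|D^j \varphi_Q\|_\infty \lesssim (2^n/\kappa_n)^j$ for each $j \geq 0$.

Let $\omega$ consist of a vector $a_Q \in \R^d$ and a $d \times d$ matrix $A_Q$
for each $Q \in \bigcup_{n \geq 0} \cQ_n$. All entries are independent and have
the same $C^\infty$ probability density, supported in $[-1, 1]$. Thus for every
$M$,
\begin{equation} \label{chareq}
\E \e(v \cdot a_Q) \lesssim (1 + |v|)^{-M}, \qquad
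\E \e(v \cdot A_Q w) \lesssim (1 + |v||w|)^{-M}.
\end{equation}
Let $g$ be a bi-Lipschitz $C^\infty$-diffeomorphism of $\R^d$ whose derivatives
of each positive order are bounded. (It will be the identity except in
Section~\ref{strictsec}.) With $\delta_n = c(n + 1)^{-2r-4}2^{-rn}$, define
$$
f_\omega = g + \sum_{n \geq 0} u_n, \qquad
u_n(x) = \delta_n \sum_{Q \in \cQ_n} \varphi_Q(x)
\big(a_Q + 2^n A_Q (g(x) - g(x_Q))\big).
$$
Here $c > 0$ is a small constant depending on $d$, $r$ and $g$, and in
particular $\sum_n 2^n \delta_n \leq 1/2$. Note that
\begin{equation} \label{affineeq}
u_n(x) = \delta_n a_Q + 2^n \delta_n A_Q (g(x) - g(x_Q))
\qquad \text{for } x \in E \cap Q, \ Q \in \cQ_n.
\end{equation}

\begin{theorem} \label{randomthm}
If $c$ is small enough then every $f_\omega$ is a $C^r$-diffeomorphism. If
$Q_0 \in \cQ_0$ and $\mu$ is an $s$-measure on $E \cap Q_0$, then
$\dimf f_\omega\mu \geq 2s/r$ almost surely.
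\end{theorem}

\subsection{The sets $K$ and $\widetilde K$} \label{setsec}
Fix $r > 2$ and $t \in (0, 1)$, and let $k = \lceil r \rceil - 1$, so that
$2 \leq k < r$. To a small number $\rho > 0$ associate
$$
\lambda = \log(1/\rho), \qquad
h = \lambda \rho^{k/(k-1)}, \qquad
\ell = \rho^r, \qquad
R = \frac{1}{\lambda\ell}.
$$
By the pigeonhole principle there is a set $Y$, consisting of at least a tenth
of the points of $h\Z \cap [0, \rho]$, such that
\begin{equation} \label{pigeoneq}
\text{the numbers $Ry^k$, $y \in Y$, lie modulo $1$ in an interval of length $1/10$.}
\end{equation}
If $r \leq 3$, let also $\widetilde\rho = \rho^{r/2}$ and
$\widetilde Y = h\Z \cap [0, \widetilde\rho\,]$. Put
$$
G(\rho) = \rho^t \Z + Y + [0, \ell], \qquad
\widetilde G(\rho) = \widetilde\rho^{\,t} \Z + \widetilde Y + [0, \ell].
$$
These sets are covered by the intervals $j\rho^t + [0, 2\rho]$ and
$j\widetilde\rho^{\,t} + [0, 2\widetilde\rho\,]$ respectively, where $j \in \Z$.
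These intervals will be called their \emph{blocks}. For a sequence $(\rho_n)$
that tends to $0$ sufficiently fast, let
$$
K = [0, 1] \cap \bigcap_{n \geq 1} G(\rho_n), \qquad
\widetilde K = [0, 1] \cap \bigcap_{n \geq 1} \widetilde G(\rho_n).
$$
The sets in Theorem~\ref{upperthm} are subsets of $K \times \{0\}^{d-1}$ and
$K \times \widetilde K^{d-1}$.

\subsection{Consequences}
\begin{corollary} \label{cor}
Let $d \geq 1$ and $1 \leq r < \infty$.
\begin{enumerate}[\upshape (a)]
\item The factor $\min(1, 2/r)$ in Theorem~\ref{mainthm} cannot be increased.
\item Let $0 < s < d$. All Borel subsets of $\R^d$ of dimension $s$ are
$C^r$-equivalent to Salem sets if and only if $r \leq 2$.
\item If $2 < r \leq 3$ and $0 < s \leq 1$, then $\Phi_1(s, r) = 2s/r$ if and
only if $s \leq 1/(r - 1)$.
\item If $0 < s < 1$, then $s^2/(5d) \leq \Phi_d(s, \infty) \leq 2s^{3/2}$.
\end{enumerate}
\end{corollary}

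\begin{proof}
Always $\dimf f(F) \leq \dimh F$. Thus (a) follows from
Theorem~\ref{upperthm}(i), and (b) from Theorem~\ref{mainthm} and
Theorem~\ref{upperthm}(ii), the latter applied with an exponent just above $2$.
In (c), if $s > 1/(r - 1)$ then $\min(3s, 1 + s) = 1 + s > r/(r - 1)$ and
Theorem~\ref{strictthm} applies. Otherwise Theorems~\ref{mainthm} and
\ref{upperthm}(i) give equality. For (d), use Theorem~\ref{analyticthm}, and
Theorem~\ref{upperthm}(i) with $r = 1 + s^{-1/2}$.
\end{proof}

\section{Proof of Theorem~\ref{randomthm} and Theorem~\ref{mainthm}} \label{mainsec}
The first lemma is the usual passage from single frequencies to all
frequencies, as in \cite[Chapter~17]{kahane}.

\begin{lemma} \label{bclemma}
Let $\nu_\omega$ be a random measure of constant positive mass, supported in a
fixed ball, and let $0 < \sigma \leq d$. Suppose that for some $\eps > 0$ and
all large $|\xi|$,
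$$
\Prob\big(|\widehat\nu_\omega(\xi)| > |\xi|^{-\sigma/2}\big) \lesssim |\xi|^{-d-\eps}.
$$
Then $\dimf \nu_\omega \geq \sigma$ almost surely. The same conclusion holds if
$\E|\widehat\nu_\omega(\xi)|^{2q} \lesssim |\xi|^{-\sigma q}$ for each positive
integer $q$.
\end{lemma}

\begin{proof}
Take a smooth function $\chi$ that equals $1$ on the ball and is supported in a
cube $(-L/2, L/2)^d$. By the Borel--Cantelli lemma, almost surely
$|\widehat\nu_\omega(\eta)| \leq |\eta|^{-\sigma/2}$ for all but finitely many
$\eta \in \Z^d/L$. Expanding $\chi(x)\e(-\xi \cdot x)$ in a Fourier series on the
cube gives
$$
\widehat\nu_\omega(\xi) = L^{-d} \sum_{\eta \in \Z^d/L}
\widehat\chi(\xi - \eta)\widehat\nu_\omega(\eta),
$$
and the rapid decay of $\widehat\chi$ proves the first assertion. Under the
moment assumption, Markov's inequality shows that the first assertion applies to
every exponent less than $\sigma$.
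\end{proof}

The next lemma is the main step. The vectors $a_Q$ reduce the problem to a
square function. This is then estimated one factor at a time, using the matrix
attached to the first cube that separates the new factor from the others.

\begin{lemma} \label{momentlemma}
Let $\mu$ be an $s$-measure on $E \cap Q_0$, where $Q_0 \in \cQ_0$, and let
$\beta > 0$ and $0 < \eps < 1$. For large $|\xi|$ define the integer $N$ by
$2^{rN} \leq |\xi|^{1-\eps} < 2^{r(N+1)}$, and put
$$
Z_Q = \int_Q \e(-\xi \cdot f_\omega(x)) \dd\mu(x).
$$
Suppose that $Z_Q \lesssim 2^{-\beta N}$ for all large $|\xi|$, all $\omega$ and
all $Q \in \cQ_N$. Then almost surely
$$
\dimf f_\omega\mu \geq \min\left( \frac{2\beta(1 - \eps)}{r}, \
s\eps + \frac{2s(1 - \eps)}{r} \right).
$$
\end{lemma}

\begin{proof}
Below, $Q$ and $Q_1, Q_2, \ldots$ denote cubes of $\cQ_N$ included in $Q_0$.
Fix a positive integer $q$ and let $S = \sum_Q |Z_Q|^2$.

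By \eqref{affineeq}, $Z_Q = \e(-\delta_N \xi \cdot a_Q) Z_Q'$, where $Z_Q'$ does
not depend on any of the vectors $a_P$, $P \in \cQ_N$. If $\theta$ is the common
mean of the variables $\e(-\delta_N \xi \cdot a_Q)$, then
$$
\widehat{f_\omega\mu}(\xi) = \theta \sum_Q Z_Q' +
\sum_Q \big(\e(-\delta_N \xi \cdot a_Q) - \theta\big) Z_Q'.
$$
Conditionally on everything except these vectors, the terms of the last sum are
independent, have mean $0$ and are bounded by $2|Z_Q'| = 2|Z_Q|$. The
Marcinkiewicz--Zygmund inequality and \eqref{chareq} therefore give, for any
$M$,
\begin{equation} \label{squareeq}
\E\big|\widehat{f_\omega\mu}(\xi)\big|^{2q} \lesssim (\delta_N|\xi|)^{-M} + \E S^q.
\end{equation}

Fix $Q_1, \ldots, Q_{q-1}$, not necessarily distinct, and let
$W = \prod_{i=1}^{q-1} |Z_{Q_i}|^2$. The cubes $Q$ that occur in this list
contribute $O(4^{-\beta N})\,\E W$ to $\E(WS)$. For any other $Q$, let $P$ be the
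largest dyadic cube with $Q \subset P \subset Q_0$ that includes none of
$Q_1, \ldots, Q_{q-1}$, say $P \in \cQ_n$ with $0 \leq n \leq N$. Then $P$ is
disjoint from these cubes, so $W$ does not depend on $A_P$. For
$x, y \in E \cap Q$, the only term of $f_\omega(x) - f_\omega(y)$ that involves
$A_P$ is $2^n\delta_n A_P(g(x) - g(y))$. Averaging over $A_P$ alone and using
\eqref{chareq}, \eqref{frosteq} and that $g$ is bi-Lipschitz gives
$$
\E_{A_P}|Z_Q|^2 \lesssim
\int_Q\int_Q \big(1 + 2^n\delta_n|\xi||x - y|\big)^{-d-1} \dd\mu(y)\dd\mu(x)
\lesssim \mu(Q)\,(2^n\delta_n|\xi|)^{-s}.
$$
For each $n$ at most $2^d q$ cubes $P$ arise in this way, since either $P = Q_0$
or the parent of $P$ includes one of $Q_1, \ldots, Q_{q-1}$. Their total
$\mu$-measure is $O(2^{-ns})$. It follows that
$$
\E(WS) \lesssim \Big(4^{-\beta N} + \sum_{n=0}^N (4^n\delta_n|\xi|)^{-s}\Big)\,\E W.
$$
The sequence $4^n\delta_n$ is decreasing because $r \geq 2$. Summing over
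$Q_1, \ldots, Q_{q-1}$ and using induction on $q$ thus gives
\begin{equation} \label{seq}
\E S^q \lesssim \big(4^{-\beta N} + (N + 1)(4^N\delta_N|\xi|)^{-s}\big)^q.
\end{equation}
Now $4^N \asymp |\xi|^{2(1-\eps)/r}$ and
$\delta_N|\xi| \asymp |\xi|^\eps(\log|\xi|)^{-2r-4}$. By \eqref{squareeq} with
$M$ large and \eqref{seq}, the moment condition of Lemma~\ref{bclemma} holds for
every $\sigma$ below the asserted bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{randomthm}]
Let $m = \lfloor r \rfloor$. The terms of $u_n$ have disjoint supports, so the
product rule gives
$$
\|D^j u_n\|_\infty \lesssim \delta_n (2^n/\kappa_n)^j
\lesssim c(n + 1)^{-2}2^{(j-r)n} \qquad \text{for } 0 \leq j \leq m + 1,
$$
with constants independent of $c$. In particular
\begin{align*}
|D^m u_n(x) - D^m u_n(y)|
&\lesssim c(n + 1)^{-2}2^{(m-r)n}\min(1, 2^n|x - y|) \\
&\leq c(n + 1)^{-2}|x - y|^{r-m}.
\end{align*}
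Hence $u = \sum_n u_n$ converges in $C^m$, is of class $C^r$ and has Lipschitz
constant $O(c)$. For small $c$ the map $u \circ g^{-1}$ has Lipschitz constant
at most $1/2$, and then $f_\omega = (\mathrm{id} + u \circ g^{-1}) \circ g$ is a
$C^r$-diffeomorphism.

Since $|Z_Q| \leq \mu(Q)$, Lemma~\ref{momentlemma} applies with $\beta = s$ and
any $\eps$. Take $\eps = 1/2, 1/3, \ldots$ to get the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
It suffices to treat $r \geq 2$ and $s = \dimh F > 0$. Let $s_j$ increase
strictly to $s$, and let $\mu_j$ be an $s_j$-measure on $F$ of total mass $1$.
Since $E$ is periodic, Fubini's theorem gives
\begin{equation} \label{translateeq}
\int_{[0,1)^d} \mu_j(E + z) \dd z > \frac12.
\end{equation}
The sets $\{z \in [0, 1)^d; \, \mu_j(E + z) > 0\}$ therefore have Lebesgue
measure greater than $1/2$, so some $z$ belongs to infinitely many of them. For
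each of the corresponding $j$ there is an $s_j$-measure on the intersection of
$(F - z) \cap E$ with some cube of $\cQ_0$. By Theorem~\ref{randomthm}, almost
surely $\dimf f_\omega(F - z) \geq 2s_j/r$ for all these $j$ simultaneously. For
such an $\omega$, the map $f(x) = f_\omega(x - z)$ has the required property.
\end{proof}

\section{Proof of Theorem~\ref{upperthm}} \label{uppersec}
The notation is that of Section~\ref{setsec}, and a subscript $n$ indicates that
$\rho = \rho_n$.

\begin{lemma} \label{dimlemma}
Let $(\rho_n)$ tend to $0$ sufficiently fast. If $t \leq 1/((k - 1)(r - 1))$ then
$\dimh K \geq t$. If $r \leq 3$ and $t \leq 4/r - 1$ then
$\dimh \widetilde K \geq t$.
\end{lemma}

\begin{proof}
For small $\rho$ the first assumption gives
$$
\ell < h < \rho < \rho^t/2, \qquad \#Y \geq \frac{\rho}{10h}, \qquad
\rho^{t-1}h \leq \lambda\ell^t.
$$
The second assumption gives the same relations with $\widetilde\rho$ and
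$\widetilde Y$ in place of $\rho$ and $Y$. As also
$\log(1/\widetilde\rho) \asymp \lambda$, the two proofs are identical, and only
$K$ is considered.

Let $w$ be the multiple of the indicator function of $G(\rho)$ that has mean $1$
over a period. Its integral over a component of $G(\rho)$ is
$\rho^t/\#Y \leq 10\rho^{t-1}h \leq 10\lambda\ell^t$. Thus
$w \leq 10\lambda\ell^{t-1}$, and for intervals $I$,
\begin{equation} \label{weq}
\int_I w \lesssim
\begin{cases}
\lambda\ell^t \leq \lambda|I|^t & \text{if } \ell \leq |I| \leq h, \\
\rho^{t-1}|I| \leq |I|^t & \text{if } h \leq |I| \leq \rho, \\
\rho^t \leq |I|^t & \text{if } \rho \leq |I| \leq \rho^t, \\
|I| & \text{if } \rho^t \leq |I|.
\end{cases}
\end{equation}

Define probability densities $v_n$, starting with the indicator function $v_0$
of $[0, 1]$. In each component $J$ of the support of $v_{n-1}$, keep the periods
$[j\rho_n^t, (j + 1)\rho_n^t)$ that are included in $J$. On their union let
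$v_n$ be the multiple of $w_n$ for which $\int_J v_n = \int_J v_{n-1}$, and let
$v_n = 0$ elsewhere. If $\rho_n$ is small enough then $v_n \leq 2v_{n-1}w_n$ and
$\|v_{n-1}\|_\infty \leq \lambda_n$, and so
$\|v_n\|_\infty \leq 20\lambda_n^2\ell_n^{t-1}$. The densities converge weakly to
a probability measure $\mu$ on $K$ that gives the same mass as $v_n$ to each
component of the support of $v_n$.

If $\ell_n \leq |I| < \ell_{n-1}$ then
$\mu(I) \leq \int_{3I} v_n \leq 2\|v_{n-1}\|_\infty \int_{3I} w_n$. By
\eqref{weq} this is $O(\lambda_n^2|I|^t)$ if $3|I| \leq \rho_n^t$, and otherwise
it is $O(\lambda_{n-1}^2\ell_{n-1}^{t-1}|I|)$. In both cases
$\mu(I) \lesssim |I|^t\log^2(1/|I|)$, and hence $\dimh K \geq t$.
\end{proof}

The next lemma rests on the fact that Fourier decay survives multiplication by a
smooth cutoff; compare \cite{EPS} and \cite{denson}.

\begin{lemma} \label{locallemma}
Let $f$ be a $C^2$-diffeomorphism of $\R^d$, and let $\mu$ be a probability
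measure on a compact set $F$ with
$\widehat{f\mu}(\xi) \lesssim |\xi|^{-\sigma/2}$. Let $\rho$ be small and let $B$
be a product of closed intervals with lengths in $[\rho^{3/2}, 2\rho]$, such that
the concentric box $9B$ satisfies $F \cap 9B \subset B$. If
$|\xi| \geq \rho^{-2}$ and the numbers $\xi \cdot f(x)$, $x \in F \cap B$, lie
modulo $1$ in an interval of length $1/4$, then
$\mu(B) \lesssim |\xi|^{-\sigma/2}$.
\end{lemma}

\begin{proof}
Take $z \in F \cap B$ (if there is no such point then $\mu(B) = 0$). Let $\Delta$
be the diagonal matrix formed by the side lengths of $B$ and let
$T = Df(z)\Delta$. For $x \in F$,
$$
T^{-1}(f(x) - f(z)) = \Delta^{-1}(x - z) + O(\rho^{-3/2}|x - z|^2).
$$
If $x \in B$, or if the left side lies in $[-3, 3]^d$, then
$|x - z| \lesssim \rho$ since $f$ is bi-Lipschitz on $F$, and the error is
$O(\rho^{1/2})$. Let $\chi$ be a fixed smooth function that is $1$ on
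$[-2, 2]^d$ and is supported in $[-3, 3]^d$. Since $F \cap 9B \subset B$, it
follows that $\chi(T^{-1}(f(x) - f(z)))$ agrees on $F$ with the indicator
function of $B$. By the assumption on $\xi$ and Fourier inversion,
$$
\frac{\mu(B)}{2} \leq \left|\int_B \e(-\xi \cdot f(x)) \dd\mu(x)\right|
\leq \int |\widehat\chi(\eta)|\,
\big|\widehat{f\mu}\big(\xi - (T^{-1})^{\mathsf T}\eta\big)\big| \dd\eta.
$$
Here $\|T^{-1}\| \lesssim \rho^{-3/2} \leq |\xi|^{3/4}$, so the region
$|\eta| \leq |\xi|^{1/8}$ contributes $O(|\xi|^{-\sigma/2})$. So does its
complement, since $\widehat\chi$ decays rapidly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upperthm}]
Since the Fourier dimension is monotone, it is enough to find a compact set $F$
with $\dimh F \geq s$ that satisfies the bound. In both parts, $f$ is a
$C^r$-diffeomorphism, $\mu$ is a probability measure on $F$ with support $X$, and
$\widehat{f\mu}(\xi) \lesssim |\xi|^{-\sigma/2}$ for some $\sigma > 0$. Also,
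$\rho = \rho_n$ with $n$ large. The distance between two blocks is then much
greater than their length, so the separation condition of
Lemma~\ref{locallemma} holds for the boxes used below.

(i) Take $t = s$ and $F = K \times \{0\}^{d-1}$, which is identified with $K$.
Then $\dimh F \geq s$ by Lemma~\ref{dimlemma}. Since $\sigma > 0$, the measure
$\mu$ has no atoms and $X$ has no isolated points.

Let $\phi(x) = f_j(x, 0, \ldots, 0)$, where the coordinate $j$ is chosen so that
$\phi'$ does not vanish identically on $X$. Let $p \leq k$ be maximal such that
$\phi', \ldots, \phi^{(p)}$ are all non-zero at a common point of $X$, and let
$V$ be an open interval around that point on which they are bounded away from
$0$. If $p < k$ then $\phi^{(p+1)}$ vanishes on $X \cap V$. As this set has no
isolated points, $\phi^{(i)}$ vanishes on it whenever $p < i \leq k$.

There are $O(\rho^{-t})$ blocks that meet $K$, so one of them,
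$J = [x_0, x_0 + 2\rho]$, has $\mu(J \cap V) \gtrsim \rho^t$. Take
$z \in X \cap J \cap V$. Expanding the Taylor polynomial of $\phi$ at $z$ in
powers of $x - x_0$ gives
$$
\phi(x_0 + y) = \sum_{i=0}^k c_i y^i + O(\ell) \qquad \text{for } 0 \leq y \leq 2\rho,
$$
where $|c_i| \asymp 1$ for $1 \leq i \leq p$ and $c_i = 0$ for $i > p$.

A frequency is now chosen for one coefficient at a time. Let $\xi_k = R/c_k$ if
$p = k$ and $\xi_k = R$ otherwise. For $i = k - 1, \ldots, 1$, let $\xi_i$ be a
number as close as possible to $\xi_{i+1}$ such that $\xi_i c_i h^i \in \Z$. Then
$|\xi_i - \xi_{i+1}| \lesssim h^{-i}$, and therefore
$$
|\xi_1 - \xi_i|\rho^i \lesssim h^{1-i}\rho^i \leq h^{1-k}\rho^k = \lambda^{1-k}
\qquad \text{for } 1 \leq i \leq k.
$$
In particular $|\xi_1 - \xi_k| \lesssim \rho^{-k} = o(R)$, so
$|\xi_1| \asymp R$. Every $x \in K \cap J$ is within $\ell$ of a point $x_0 + y$
with $y \in Y$, and since $R\ell = 1/\lambda$,
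$$
\xi_1\phi(x) = \xi_1 c_0 + \sum_{i=1}^k \xi_i c_i y^i + O(1/\lambda).
$$
The terms with $1 \leq i < k$ are integers because $y \in h\Z$. The term with
$i = k$ is either $Ry^k$ for all $y$ or $0$ for all $y$. By \eqref{pigeoneq},
Lemma~\ref{locallemma} applies to the box $J \times [-\rho, \rho]^{d-1}$ and the
frequency $\xi_1 e_j$, where $e_j$ is the $j$th unit vector. Hence
$\rho^t \lesssim R^{-\sigma/2} = (\lambda\rho^r)^{\sigma/2}$, and letting
$n \to \infty$ gives $\sigma \leq 2s/r$.

(ii) Now $k = 2$ and $h = \lambda\rho^2$. Take $t = s/d$ and
$F = K \times \widetilde K^{d-1}$. The assumption gives $t \leq 4/r - 1$, and
$4/r - 1 \leq 1/(r - 1)$ since $(r - 2)^2 \geq 0$. Thus $\dimh F \geq s$ by
Lemma~\ref{dimlemma}.

Let $H(z)$ be the linear map
$\xi \mapsto (\xi \cdot \partial_1\partial_j f(z))_{j=1}^d$. If $H$ is invertible
at some point of $X$, let $V$ be an open neighbourhood of that point on which
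$H^{-1}$ exists and is bounded. Otherwise let $V = \R^d$. By counting, there is a
product $B$ of one block of $G(\rho)$ and $d - 1$ blocks of $\widetilde G(\rho)$
such that
$$
\mu(B \cap V) \gtrsim \rho^t\,\widetilde\rho^{\,t(d-1)}.
$$
Take $z \in X \cap B \cap V$, and let $x_0$ be the corner of $B$ with the
smallest coordinates. Taylor's formula at $z$ gives
$$
f(x_0 + y) = b + Ly + \tfrac12 D^2 f(z)(y, y) + O(\ell)
\qquad \text{for } x_0 + y \in B,
$$
where $b \in \R^d$ and the matrix $L = Df(z) + O(\rho)$ has bounded inverse.

In the first case let $\xi_0 = 2R\,H(z)^{-1}e_1$ and $\iota = 1$. In the second
case let $\xi_0$ be a vector of length $R$ in the kernel of $H(z)$ and let
$\iota = 0$. Either way $|\xi_0| \asymp R$, and $\xi_0 \cdot D^2 f(z)(y, y)$ has
no terms $y_1y_j$ with $j \geq 2$. Choose $\xi$ with
$L^{\mathsf T}\xi \in h^{-1}\Z^d$ and $|\xi - \xi_0| \lesssim 1/h = o(R)$. For
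$y \in Y \times \widetilde Y^{d-1}$ the number $\xi \cdot Ly$ is an integer, and
$$
\tfrac12\,\xi \cdot D^2 f(z)(y, y)
= \iota Ry_1^2 + O(R\widetilde\rho^{\,2}) + O(\rho^2/h)
= \iota Ry_1^2 + O(1/\lambda).
$$
Every point of $F \cap B$ is within $O(\ell)$ of some such $x_0 + y$. By
\eqref{pigeoneq} and Lemma~\ref{locallemma},
$$
\rho^{t + rt(d-1)/2} \lesssim \mu(B) \lesssim (\lambda\rho^r)^{\sigma/2}.
$$
Letting $n \to \infty$ gives $\sigma \leq t(d - 1 + 2/r)$, which is the asserted
bound.
\end{proof}

The proof uses only that the derivatives of order $k$ are locally H\"older
continuous with exponent $r - k$. For integer $r$ the theorem therefore also
holds for diffeomorphisms of class $C^{r-1,1}$.

\section{Proof of Theorem~\ref{strictthm}} \label{strictsec}
In this section $d = 1$. The aim is to apply Lemma~\ref{momentlemma} with
$\beta$ greater than the dimension, by taking $g$ quadratic and discarding the
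intervals on which $g$ produces no cancellation. The following is
\cite[Theorem~1.1]{OPP}.

\begin{theorem}[Orponen, Puliatti and Py\"or\"al\"a] \label{oppthm}
Let $0 \leq s_0 \leq 1$ and $0 \leq t < \min(3s_0, 1 + s_0)$. There are
$p \geq 1$ and $C$, depending only on $s_0$ and $t$, such that
$$
\int_{|\zeta| \leq A} |\widehat\nu(\zeta)|^p \dd\zeta \leq CA^{2-t}
\qquad \text{for } A \geq 1
$$
whenever $\nu$ is a Borel measure on $\{(y, y^2); \, |y| \leq 1\}$ that gives
mass at most $\rho^{s_0}$ to each disc of radius $\rho$, for all $\rho > 0$.
\end{theorem}

\begin{lemma} \label{prunelemma}
Let $\mu$ be a non-zero finite measure on $[0, 1)$ and let $\gamma > 0$. For
$n \geq 0$ let $B_n$ be a union of intervals from $\cQ_n$, and suppose that
$\sum_n 2^{\gamma n}\mu(B_n) < \infty$. Then there are an integer $n_0$ and a
non-zero restriction $\mu'$ of $\mu$ with the following property. If
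$n_0 \leq N \leq N'$ and $Q \in \cQ_N$, there is a union
$Q' \subset Q \setminus B_{N'}$ of intervals from $\cQ_{N'}$ such that, in total
variation,
$$
\big\|\mu'|_Q - \mu|_{Q'}\big\| \lesssim 2^{-\gamma(N'-N)}\mu(Q).
$$
\end{lemma}

\begin{proof}
For $Q \in \cQ_n$ let $m(Q) = \sum_{j \geq n} 2^{\gamma(j-n)}\mu(Q \cap B_j)$,
and let $U_n$ be the union of those $Q \in \cQ_n$ for which $m(Q) \geq \mu(Q)$.
Then $B_n \subset U_n$, and for $Q \in \cQ_n$ and $l \geq n$,
\begin{equation} \label{pruneeq}
\mu(Q \cap U_l) \leq \sum_{P \in \cQ_l, \, P \subset Q} m(P)
\leq 2^{-\gamma(l-n)}m(Q).
\end{equation}
Taking $Q = [0, 1)$ shows that the restriction $\mu'$ of $\mu$ to the complement
of $\bigcup_{l \geq n_0} U_l$ is non-zero if $n_0$ is large. Given
$Q \in \cQ_N$, let $Q' = Q \setminus \bigcup_{l=n_0}^{N'} U_l$. If
$Q \subset U_N$ then both $\mu'|_Q$ and $\mu|_{Q'}$ vanish. Otherwise
$m(Q) < \mu(Q)$, and the estimate follows by summing \eqref{pruneeq} over
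$l > N'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strictthm}]
Choose $s_0 < s$, $r_0 \in (2, r)$ and $t$ with
$$
\frac{r_0}{r_0 - 1} < t < \min(3s_0, 1 + s_0),
$$
and let $p$ be as in Theorem~\ref{oppthm}. Then choose $\gamma$, $\eta$ and
$\eps$ in $(0, 1)$, in this order, such that
\begin{gather*}
(p + 4)\gamma \leq r_0(t - 1) - t, \qquad
\eta \leq \gamma/2, \qquad (1 + \eta)r_0 < r, \\
(1 - \eps)^{-1} \leq 1 + \eta/2, \qquad (1 - \eps)(s + \gamma\eta) > s.
\end{gather*}
These numbers depend only on $s$ and $r$. Let $F \subset \R$ be a Borel set of
dimension $s$ and let $s_0 < s' < s$. By \eqref{translateeq}, after translating
$F$ there is an $s'$-measure $\mu$ on $F \cap E \cap [0, 1)$.

Let $Q \in \cQ_n$ be included in $[0, 1)$ and write $\rho = 2^{-n}$. Call $Q$
\emph{bad} for $\tau \in [1, 2]$ if
\begin{equation} \label{badeq}
\left|\int_Q \e(-\xi(x + \tau)^2) \dd\mu(x)\right| > \rho^{s'+\gamma}
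\end{equation}
for some $\xi$ with $|\xi| \geq \rho^{-r_0}$. Let $\nu$ be the image of
$\rho^{-s'}\mu|_Q$ under $x \mapsto (y, y^2)$, where $y = (x - x_Q)/\rho$. Up to
a constant factor that does not depend on $Q$, it satisfies the assumption of
Theorem~\ref{oppthm}. Inequality \eqref{badeq} says that
$$
|\widehat\nu(\zeta)| > \rho^\gamma \qquad \text{for } \
\zeta = (2\xi\rho(x_Q + \tau), \ \xi\rho^2).
$$
Consider $R \leq |\xi| < 2R$, where $R \geq \rho^{-r_0}$, so that
$|\zeta| \lesssim R\rho$. The function $\widehat\nu$ has Lipschitz constant
$O(1)$, so $|\widehat\nu| > \rho^\gamma/2$ on a disc of radius
$\asymp \rho^\gamma$ around each such $\zeta$. By Theorem~\ref{oppthm}, these
points $\zeta$ can be covered by $O(\rho^{-(p+2)\gamma}(R\rho)^{2-t})$ unit
discs. Since $x_Q + \tau = \rho\zeta_1/(2\zeta_2)$ lies in $[1, 3]$ and
$|\zeta_2| \geq R\rho^2$, the values of $\tau$ that come from one disc form a set
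of diameter $O((R\rho^2)^{-1})$. Summing over $R = 2^j\rho^{-r_0}$, $j \geq 0$,
and using that $t > 1$, the open set of $\tau$ for which $Q$ is bad has Lebesgue
measure
$$
\lesssim \sum_R \rho^{-(p+2)\gamma - t}R^{1-t}
\lesssim \rho^{r_0(t-1) - t - (p+2)\gamma} \leq \rho^{2\gamma}.
$$
Let $B_n$ be the union of the bad intervals in $\cQ_n$. Then
$\sum_n 2^{\gamma n}\mu(B_n)$ has finite integral over $\tau \in [1, 2]$. Fix a
$\tau$ for which the sum is finite, and let $\mu'$ be given by
Lemma~\ref{prunelemma}. Construct $f_\omega$ as in Section~\ref{mapsec}, with a
map $g$ that equals $(x + \tau)^2$ on $[0, 1]$.

Let $N$ and $Z_Q$ be as in Lemma~\ref{momentlemma} for the measure $\mu'$, and
let $N' = \lceil(1 + \eta)N\rceil$. By \eqref{affineeq}, for each
$P \in \cQ_{N'}$ there are numbers $b_P$ and $L_P \geq 1/2$, depending on
$\omega$, such that
$$
f_\omega = b_P + L_P\,g + O(2^{-rN'}) \qquad \text{on } E \cap P.
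$$
For large $|\xi|$ one has $|L_P\xi| \geq 2^{rN-1} \geq 2^{r_0N'}$. If $P$ is not
bad, it follows that
$$
\int_P \e(-\xi f_\omega(x)) \dd\mu(x) \lesssim 2^{-(s'+\gamma)N'} + |\xi|2^{-rN'}\mu(P).
$$
Given $Q \in \cQ_N$, sum this over the at most $2^{N'-N}$ intervals that make up
the set $Q'$ of Lemma~\ref{prunelemma}. Since $|\xi| \lesssim 2^{r(1+\eta/2)N}$,
the result is
$$
Z_Q \lesssim 2^{-s'N}\big(2^{(\eta-\gamma)N} + 2^{-r\eta N/2} + 2^{-\gamma\eta N}\big)
\lesssim 2^{-(s'+\gamma\eta)N}.
$$
Thus Lemma~\ref{momentlemma} applies to $\mu'$ with $\beta = s' + \gamma\eta$.
Since $s'$ can be arbitrarily close to $s$,
\[
\Phi_1(s, r) \geq \min\left(\frac{2(s + \gamma\eta)(1 - \eps)}{r}, \
s\eps + \frac{2s(1 - \eps)}{r}\right) > \frac{2s}{r}. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{analyticthm}} \label{analyticsec}
Let $\mu$ be an $s$-measure on $Q_0 = [0, 1)^d$ and let $q = \lceil 2d/s \rceil$.
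For multi-indices $\alpha$ with $|\alpha| < 2q$, let $a_\alpha$ be independent
random vectors distributed like the $a_Q$ of Section~\ref{mapsec}. Put
$$
f(x) = x + c\,e^{-|x|^2}\sum_{|\alpha| < 2q} x^\alpha a_\alpha.
$$
If $c > 0$ is small enough then the second term always has Lipschitz constant at
most $1/2$, so $f$ is a real-analytic diffeomorphism. Write
$Z_Q = \int_Q \e(-\xi \cdot f(x)) \dd\mu(x)$.

\begin{lemma} \label{multilemma}
Fix $L \geq 1$. Let $Q \subset Q_0$ be a cube of side $\rho$, and let
$Q_1, \ldots, Q_q$ be subcubes of $Q$ at mutual distances at least $\rho/L$. Then
$$
\E\prod_{i=1}^q |Z_{Q_i}|^2 \lesssim \mu(Q)\,(|\xi|\rho^{2q-2})^{-sq}.
$$
\end{lemma}

\begin{proof}
For points $x_i, y_i \in Q_i$, let
$$
m_\alpha = \sum_{i=1}^q \big(e^{-|x_i|^2}x_i^\alpha - e^{-|y_i|^2}y_i^\alpha\big),
\qquad m = \max_{|\alpha| < 2q}|m_\alpha|.
$$
Suppose that $x_i \neq y_i$, and consider the polynomial
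$$
z \mapsto \prod_w \frac{(z - w) \cdot (x_i - w)}{|x_i - w|},
$$
where $w$ runs through the list $x_1, y_1, \ldots, x_q, y_q$ with $x_i$ left
out. It has degree $2q - 1$ and bounded coefficients, and it vanishes at every
$w$. Combining the $m_\alpha$ with these coefficients shows that
$$
m \gtrsim \prod_w |x_i - w| \gtrsim \rho^{2q-2}|x_i - y_i|,
$$
and this is trivially true also when $x_i = y_i$. By independence and
\eqref{chareq},
\begin{align*}
\E\e\Big(-\xi \cdot \sum_{i=1}^q (f(x_i) - f(y_i))\Big)
&\lesssim (1 + m|\xi|)^{-q(d+1)} \\
&\lesssim \prod_{i=1}^q \big(1 + |\xi|\rho^{2q-2}|x_i - y_i|\big)^{-d-1}.
\end{align*}
Now integrate over all $x_i, y_i \in Q_i$ with respect to $\mu$ and use
\eqref{frosteq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{analyticthm}]
Let $0 < \sigma < (sq - d)/q^2$ and $0 < \eps < s$, and let $L$ be a power of $2$
with $L^\eps \geq 2 \cdot 3^d q$. Put $\theta = |\xi|^{-\sigma/2}$ and suppose
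that $|\widehat{f\mu}(\xi)| = |Z_{Q_0}| > \theta$. Among the dyadic cubes
$Q \subset Q_0$, choose one that maximises $|Z_Q|\rho^{-\eps}$, where $\rho$ is
the side of $Q$. The maximum is attained since $Z_Q \lesssim \rho^s$. Then
$$
\theta\rho^\eps \leq |Z_Q| \lesssim \rho^s,
\qquad \text{so that} \qquad \rho \gtrsim \theta^{1/(s-\eps)}.
$$
By maximality, each of the $L^d$ dyadic subcubes $P$ of $Q$ of side $\rho/L$ has
$|Z_P| \leq L^{-\eps}|Z_Q|$. Those with $|Z_P| < |Z_Q|/(2L^d)$ contribute at most
$|Z_Q|/2$ to $\sum_P |Z_P|$, so there are at least $L^\eps/2 \geq 3^d q$ others.
Among these one can pick $Q_1, \ldots, Q_q$ at mutual distances at least
$\rho/L$, and they satisfy
$$
\prod_{i=1}^q |Z_{Q_i}|^2 \gtrsim (\theta\rho^\eps)^{2q}.
$$
For each $Q$ there are $O(1)$ possible choices of $Q_1, \ldots, Q_q$. Apply
Markov's inequality and Lemma~\ref{multilemma} to each choice, and sum over all
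$Q$ of side $\rho$ and then over the dyadic $\rho \gtrsim \theta^{1/(s-\eps)}$.
This gives
\begin{align*}
\Prob\big(|\widehat{f\mu}(\xi)| > \theta\big)
&\lesssim \sum_\rho (\theta\rho^\eps)^{-2q}(|\xi|\rho^{2q-2})^{-sq} \\
&\lesssim |\xi|^{-sq}\,\theta^{-2q - 2q(\eps + s(q-1))/(s-\eps)}.
\end{align*}
The last expression is a power of $|\xi|$ whose exponent tends to
$\sigma q^2 - sq < -d$ as $\eps \to 0$. By Lemma~\ref{bclemma}, almost surely
$$
\dimf f\mu \geq \frac{sq - d}{q^2} \geq \frac{2s^2}{9d}.
$$
The second inequality holds because $2d/s \leq q \leq 3d/s$ and
$x \mapsto (sx - d)/x^2$ is decreasing for $x \geq 2d/s$.

Finally, let $F$ be a Borel set with $\dimh F > 0$, the other case being
trivial. Choose $s < \dimh F$ with $2s^2/9 \geq (\dimh F)^2/5$. After a
translation there is an $s$-measure on $F \cap Q_0$, and almost every $f$ has
the required property.
\end{proof}

\end{document}
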